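\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{a4wide}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bF}{\overline{F}}
\newcommand{\rt}{\tilde r}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{When does the degree sequence of a preferential attachment graph with random initial degrees converge?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We study the proportion of vertices of degree $k$ in the preferential attachment graph with i.i.d.\ initial degrees, making no assumption on the law of the initial degree $X$. For every $k$ in the support of $X$, this proportion converges almost surely if and only if $x\mapsto\EE[\min\{X,x\}]$ is bounded, in probability if and only if this function is slowly varying, and in distribution if and only if it is regularly varying. We identify all the limits. When $X$ follows a power law with exponent $\alpha\in(1,2)$, the limit is a random probability vector built from a stable subordinator, and almost surely it is again a power law with exponent $\alpha$. This proves a conjecture of Deijfen, van den Esker, van der Hofstad and Hooghiemstra, once the limit is allowed to be random.
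\end{abstract}

\section{Introduction}

In the Barab\'asi--Albert model \cite{BA}, vertices arrive one at a time and each sends a fixed number of edges to older vertices, favouring those of high degree. The basic theorem about this model is a law of large numbers: the proportion of vertices of each given degree tends to a constant, and these constants form a power law \cite{BRST}. We determine what becomes of this theorem when the number of edges brought by a new vertex is an arbitrary random variable.

We work with the PARID-model (Preferential Attachment with Random Initial Degrees) of Deijfen, van den Esker, van der Hofstad and Hooghiemstra \cite{DEHH}. Let $X$ take values in the positive integers, put $p_k=\PP[X=k]$ and $m=\min\{k:p_k>0\}$, and fix $\delta>-m$. Let $X_1,X_2,\dots$ be independent copies of $X$ and $\Lambda(t)=X_1+\dots+X_t$. At time $1$ the graph consists of vertices $v_0,v_1$ joined by $X_1$ edges. At time $t\ge2$ a vertex $v_t$ arrives with $X_t$ edges. Their other endpoints are chosen independently, and each is equal to $v_i$, $0\le i\le t-1$, with probability
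$$
\frac{d_i(t-1)+\delta}{2\Lambda(t-1)+t\delta},
$$
where $d_i(s)$ is the degree of $v_i$ at time $s$. We write $r_k(t)$ for the proportion of the $t+1$ vertices that have degree $k$ at time $t$, and $r(t)=(r_k(t))_{k\ge m}$.

Bounded initial degrees are covered by the general model of Cooper and Frieze \cite{CF}. In \cite{DEHH} it is shown that $r(t)$ converges in probability to an explicit deterministic vector, at a polynomial rate, if $\EE[X^{1+\eps}]<\infty$ for some $\eps>0$. Local limits under the same moment condition are obtained in \cite{GHHR}, and related models with random out-degrees are treated by branching process methods in \cite{AGS,BDO}. If $p_k=k^{-\alpha}\ell(k)$ with $\ell$ slowly varying and $\alpha>2$, the limit in \cite{DEHH} is a power law with exponent $\min\{\alpha,3+\delta/\EE[X]\}$. Conjecture 1.4 of that paper asserts that for $\alpha\in[1,2]$ the degree sequence obeys a power law with exponent $\alpha$, and it is supported there by bounds on the expected tail of the degree sequence.

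The work closest to ours is by Makai, Polito and Sacerdote \cite{MPS}, who take $\delta=0$ and $p_k$ exactly proportional to $k^{-\alpha}$. They prove that $r(t)$ converges in probability to a deterministic vector when $\alpha=2$, and that no $r_k(t)$ converges in probability to a constant when $\alpha\in(1,2)$. They conclude that in the latter range the conjecture needs a new formulation. They also report that Bhamidi \cite{Bh} computed the limit of $\EE[r_k(t)]$ for $\alpha\in(1,2]$; we do not use that computation.

We treat every law of $X$ and every $\delta>-m$. We give necessary and sufficient conditions for convergence almost surely, in probability and in distribution (Theorem~\ref{thm:main}), and we identify the limits (Theorem~\ref{thm:limit}). In particular, a random limit exists throughout the range where \cite{MPS} excludes a deterministic one. We then prove the conjecture for this limit, for all $\alpha\in[1,2]$ and with exact asymptotics (Theorem~\ref{thm:power}).

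Section~\ref{results} states the three theorems and explains the method. The proofs are in Section~\ref{proofs}.

\section{Main results}\label{results}

We begin with some notation. Put $x\wedge y=\min\{x,y\}$ and
$$
\bF(x)=\PP[X>x],\qquad \mu(x)=\EE[X\wedge x]=\int_0^x\bF(y)\,dy .
$$
A positive function $f$ is regularly varying with index $\beta$ if $f(sx)/f(x)\to s^\beta$ as $x\to\infty$ for all $s>0$, and slowly varying if $\beta=0$. As $\mu$ is nondecreasing and concave, its index, if it has one, is $1-\rho$ for some $\rho\in[0,1]$. For $\rho<1$ this holds if and only if $\bF$ is regularly varying with index $-\rho$ \cite[Sections 1.5 and 1.7]{BGT}. Vectors are rows indexed by $k\ge m$, and their convergence refers to the product topology. We write $p=(p_k)_{k\ge m}$.

\begin{theorem}\label{thm:main}
Consider the PARID-model with arbitrary $X$ and $\delta>-m$, and fix any $k$ with $p_k>0$. As $t\to\infty$,
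\begin{itemize}
\item[(a)] $r_k(t)$ converges almost surely if and only if $\mu$ is bounded, that is, $\EE[X]<\infty$;
\item[(b)] $r_k(t)$ converges in probability if and only if $\mu$ is slowly varying;
\item[(c)] $r_k(t)$ converges in distribution if and only if $\mu$ is regularly varying.
\end{itemize}
When one of these conditions holds, the whole vector $r(t)$ converges in the corresponding sense.
\end{theorem}

In (a) and (b) the limit is not assumed to be constant. For the power laws of \cite{MPS}, part (b) recovers their dichotomy, and part (a) shows that their convergence at $\alpha=2$ does not hold almost surely. Concentration does not require a regularly varying tail: it holds when $\PP[X=2^n]=2^{-n}$, $n\ge1$. On the other hand, when $\PP[X=4^n]=2^{-n}$, $n\ge1$, there is not even a limit in distribution.

To describe the limits, let $\Poi(z)$ denote a Poisson variable with mean $z$, and for $z\ge0$ define a Markov kernel on $\{m,m+1,\dots\}$ by
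\begin{equation}\label{eq:T}
T_z(j,k)=\PP\bigl[\,j+\Poi((j+\delta)z)=k\,\bigr].
\end{equation}
For $\rho\in(0,1)$ let $(\sigma_s)_{s\ge0}$ be the driftless subordinator with L\'evy measure $\rho x^{-\rho-1}dx$. For $0<u\le v$ put
$$
\zeta_s=\frac{\sigma_s-\sigma_{s-}}{2\sigma_{s-}},\qquad
T^\sigma_{u,v}=\prod_{u<s\le v}T_{\zeta_s},\qquad
M_{u,v}=\prod_{u<s\le v}(1+\zeta_s).
$$
The products run over the jump times of $\sigma$ in increasing order; the first is constructed in Lemma~\ref{lem:flow}.

\begin{theorem}\label{thm:limit}
Suppose that $\mu$ is regularly varying with index $1-\rho$.
\begin{itemize}
\item[(i)] If $\rho=1$, then $r(t)\to b$ in probability, and almost surely if $\EE[X]<\infty$, where
\begin{equation}\label{eq:b}
b_k=\frac{\kappa\,\Gamma(k+\delta)}{\Gamma(k+\delta+1+\kappa)}\sum_{j=m}^k\frac{\Gamma(j+\delta+\kappa)}{\Gamma(j+\delta)}\,p_j,
\qquad \kappa=2+\frac{\delta}{\EE[X]}>1,
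\end{equation}
with $\kappa=2$ if $\EE[X]=\infty$.
\item[(ii)] If $0<\rho<1$, then $r(t)$ converges in distribution to the random probability vector
$$
b=\int_0^1p\,T^\sigma_{u,1}\,du .
$$
\item[(iii)] If $\rho=0$, then $r(t)$ converges in distribution to $b=Up$, where $U$ is uniform on $[0,1]$.
\end{itemize}
\end{theorem}

Formula \eqref{eq:b} is the one found in \cite{DEHH}, and it reduces to that of \cite{MPS} in their setting. In (ii), a typical vertex is born at a uniform time with degree distributed as $X$, and it receives a Poisson number of edges at each later jump of $\sigma$. In (iii), a proportion $1-U$ of the degrees escapes to infinity. Part (iii) also shows that the hypothesis $p_k>0$ in Theorem~\ref{thm:main} cannot be dropped, even for $k>m$.

\begin{theorem}\label{thm:power}
Let $p_k=k^{-\alpha}\ell(k)$ with $\alpha\in[1,2]$ and $\ell$ slowly varying. Then Theorem~\ref{thm:limit} applies with $\rho=\alpha-1$, and almost surely
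$$
\lim_{k\to\infty}\frac{b_k}{p_k}=W\in(0,\infty),\qquad\text{where}\qquad
W=\begin{cases}
\kappa/(\kappa-1)&\text{if }\alpha=2,\\[2pt]
\int_0^1M_{u,1}^{\alpha-1}\,du&\text{if }1<\alpha<2,\\[2pt]
U&\text{if }\alpha=1.
\end{cases}
$$
\end{theorem}

\begin{remark}
For $\alpha\in(1,2)$ we have $\EE[W]=\infty$. Indeed, for large $B$ the following event has positive probability: $\sigma$ has exactly one jump $\Delta>1$ in $[0,1]$, it occurs after time $1/2$, and the other jumps in $[0,1]$ sum to at most $B$. Given this event, $\Delta$ has tail $x^{-\rho}$ and $W\ge\frac12(\Delta/2B)^\rho$. By Fatou's lemma $\EE[b_k]/p_k\to\infty$, so for large $k$ the expected degree sequence overestimates the actual one by an unbounded factor.
\end{remark}

We now describe the method. The arguments of \cite{DEHH,MPS} truncate $X$ and compare $r(t)$ with its expectation. We instead condition on all the initial degrees. Given these, the degrees are negatively dependent, and each evolves approximately according to the kernels \eqref{eq:T}. This reduces the problem, for any law of $X$, to the study of the ratios $X_t/\Lambda(t-1)$.

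The necessity in Theorem~\ref{thm:main}(b) develops the idea of \cite{MPS} that a burst of edges removes most vertices of low degree. For general $X$ one large step may not be available, and we use many moderately large ones. The hardest part is the necessity in (c), where regular variation has to be recovered from the limit law of a single coordinate. We show that an extremely small value of $r_k(t)$ is caused by one very large and very recent step. The limit law near $0$ therefore determines the rate of such steps, and a Tauberian argument finishes the proof. The regimes in Theorem~\ref{thm:limit} are familiar from Breiman's work on self-normalised sums \cite{Br}. Converse theorems for those sums appear in \cite{FJT,MZ}, and our passage to the Laplace exponent of $X$ is in their spirit.

\section{Proofs}\label{proofs}

Section~\ref{sec:common} contains lemmas used throughout. We then prove Theorem~\ref{thm:limit}, which supplies the sufficiency in Theorem~\ref{thm:main}, followed by Theorems~\ref{thm:main} and \ref{thm:power}. The letter $C$ denotes a positive constant that may change from line to line. It may depend on the law of $X$, on $\delta$, and on $k$ when $k$ is fixed.

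\subsection{Conditioning on the initial degrees}\label{sec:common}

Put $w_k=k+\delta$, $w=w_m>0$, and
$$
S_t=2\Lambda(t)+(t+1)\delta,\qquad \lambda_t=\frac{X_t}{S_{t-1}}\quad(t\ge2),\qquad A_{i,t}=\sum_{j=i+1}^t\lambda_j .
$$
Since $S_1=2(X_1+\delta)$ and $X+\delta\ge(1\wedge\frac wm)X$, we have
\begin{equation}\label{eq:S}
X_t\le S_t-S_{t-1}\le CX_t,\qquad C^{-1}\Lambda(t)\le S_t\le C\Lambda(t),\qquad \log(S_t/S_i)\le CA_{i,t}.
\end{equation}
For a bounded vector $a$ and $\theta>0$ let $\hat a(\theta)=\sum_ka_ke^{-\theta w_k}$. A uniformly bounded sequence of vectors converges to $a$ as soon as the transforms converge to $\hat a(\theta)$ for all rational $\theta>0$, because a power series determines its coefficients. For a probability vector $a$, definition \eqref{eq:T} gives
$$
\widehat{aT_z}=\hat a\circ\psi_z,\qquad\text{where}\qquad \psi_z(\theta)=\theta+z(1-e^{-\theta}).
$$
Let $T_{i,t}=T_{\lambda_{i+1}}\cdots T_{\lambda_t}$ and $\Psi_{i,t}=\psi_{\lambda_{i+1}}\circ\dots\circ\psi_{\lambda_t}$, with empty products equal to the identity. Our substitute for $r(t)$ is
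\begin{equation}\label{eq:rt}
\rt(t)=\frac1t\sum_{i=1}^tp\,T_{i,t},\qquad\text{whose transform is}\qquad\int_0^1\hat p\bigl(\Psi_{\lceil ut\rceil,t}(\theta)\bigr)\,du .
\end{equation}

\begin{lemma}\label{lem:approx}
For any law of $X$ and every $k\ge m$, we have $r_k(t)-\rt_k(t)\to0$ almost surely.
\end{lemma}

\begin{proof}
It suffices to compare the transforms at a fixed $\theta>0$. Write $\EE_X$ for expectation given $(X_j)_{j\ge1}$, and let $N_t=\sum_{i=0}^te^{-\theta(d_i(t)+\delta)}$. The transform of $r(t)$ is $N_t/(t+1)$.

\smallskip\noindent\emph{Step 1: concentration.}
We claim that if $f_0,\dots,f_t$ are bounded and nonnegative, and all nondecreasing or all nonincreasing, then
\begin{equation}\label{eq:NA}
\EE_X\Bigl[\prod_{i=0}^tf_i(d_i(t))\Bigr]\le\prod_{i=0}^t\EE_X\bigl[f_i(d_i(t))\bigr].
\end{equation}
For $t=1$ there is equality. Given the initial degrees and the graph at time $t-1$, the increments of the old degrees are multinomial. A multinomial vector is negatively associated, and hence satisfies the product inequality \eqref{eq:NA} \cite{JP}. The left side of \eqref{eq:NA} is thus at most $f_t(X_t)\,\EE_X[\prod_{i<t}g_i(d_i(t-1))]$, where
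$$
g_i(d)=\EE_X\bigl[f_i\bigl(d+\Bin(X_t,1\wedge (w_d/S_{t-1}))\bigr)\bigr].
$$
Each $g_i$ is monotone in the same direction as $f_i$, and $\EE_X[g_i(d_i(t-1))]=\EE_X[f_i(d_i(t))]$. The claim follows by induction.

Apply \eqref{eq:NA} to $f_i(d)=\exp(se^{-\theta w_d})$ with $s\in\mathbb R$. The usual proof of Hoeffding's inequality then gives $\PP[|N_t-\EE_XN_t|>x]\le2e^{-2x^2/(t+1)}$. By the Borel--Cantelli lemma, $N_t-\EE_XN_t=o(t)$ almost surely.

\smallskip\noindent\emph{Step 2: Poisson approximation.}
Fix $1\le i\le t$. Put $\theta_j=\Psi_{j,t}(\theta)\ge\theta$ and $V_j=d_i(j)+\delta$. For $i<j\le t$ let $x=(1-e^{-\theta_j})V_{j-1}/S_{j-1}\in[0,1]$. Given the initial degrees and the graph at time $j-1$, the mean of $e^{-\theta_jV_j}$ is $e^{-\theta_jV_{j-1}}(1-x)^{X_j}$, whereas $e^{-\theta_{j-1}V_{j-1}}=e^{-\theta_jV_{j-1}}e^{-X_jx}$. We have $0\le e^{-nx}-(1-x)^n\le nx^2e^{-nx}\le (nx^2)\wedge x$, and $(v+v^2)e^{-\theta v}$ is bounded for $v\ge 0$. Hence, with a constant $C_\theta$ depending on $\theta$,
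$$
\bigl|\EE_X[e^{-\theta_jV_j}]-\EE_X[e^{-\theta_{j-1}V_{j-1}}]\bigr|
\le C_\theta\Bigl(\frac{X_j}{S_{j-1}^2}\wedge\frac1{S_{j-1}}\Bigr)
\le\frac{2C_\theta X_j}{S_{j-1}(S_{j-1}+X_j)}
\le2C_\theta\Bigl(\frac1{S_{j-1}}-\frac1{S_j}\Bigr).
$$
The sum over $j$ is at most $2C_\theta/S_i=O(1/i)$. Summing over $i$,
$$
\EE_XN_t=\sum_{i=1}^te^{-\theta_i(X_i+\delta)}+O(\log t).
$$

\smallskip\noindent\emph{Step 3: averaging.}
The sequence $\theta_i$ is monotone in $i$, so summation by parts gives
$$
\frac1t\Bigl|\sum_{i=1}^t\bigl(e^{-\theta_i(X_i+\delta)}-\hat p(\theta_i)\bigr)\Bigr|
\le\sum_{k\ge m}2e^{-\theta w_k}\max_{n\le t}\frac1t\Bigl|\sum_{i=1}^n\bigl(1_{X_i=k}-p_k\bigr)\Bigr|.
$$
Each maximum is at most $1$ and tends to $0$ almost surely by the strong law of large numbers. Dominated convergence completes the proof.
\end{proof}

From now on we work with $\rt(t)$. The next lemma bounds the individual terms in \eqref{eq:rt}.

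\begin{lemma}\label{lem:kernel}
Fix $k\ge m$. Let $T=T_{z_1}\cdots T_{z_n}$ and $A=z_1+\dots+z_n$. Then:
\begin{itemize}
\item[(i)] $p_ke^{-w_kA}\le(pT)_k\le p_k+w_kA$;
\item[(ii)] $(pT)_k\le C(1+z)^ke^{-wz}$ for every $z\in[0,A]$;
\item[(iii)] if $p_k>0$ and $A-z_J\le1$ for some $J$, then $(pT)_k\ge C^{-1}e^{-wz_J}$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the nondecreasing Markov chain with initial law $p$ and transition kernels $T_{z_1},\dots,T_{z_n}$. Started at $j$, it never moves with probability $e^{-w_jA}$. To end at $k$ it must either start at $k$, or start below $k$ and move. This gives (i). Its total increment stochastically dominates $\Poi(wz)$, which gives (ii). If $z_J\le1$, then (iii) follows from (i). If $z_J>1$, let the chain start at $m$, go to $k$ in step $J$, and stay still in all other steps. This has probability at least $p_me^{-w_k}e^{-wz_J}w^{k-m}/(k-m)!$.
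\end{proof}

\begin{lemma}\label{lem:Y}
Let $Y_j=\lambda_j\wedge1$. Then $\EE[Y_j]\le C/j$ for $j\ge 2$, and $\EE[Y_iY_j]\le C/(ij)$ for $2\le i<j$.
\end{lemma}

\begin{proof}
By \eqref{eq:S}, $Y_j\le CX_j/\Lambda(j)$, and $\EE[X_j/\Lambda(j)]=1/j$ by symmetry. For $i<j$ the ratio $X_j/\Lambda(j)$ is invariant under permutations of $X_1,\dots,X_i$. Averaging over these permutations gives
$\EE\bigl[\frac{X_i}{\Lambda(i)}\frac{X_j}{\Lambda(j)}\bigr]=\frac1i\EE\bigl[\frac{X_j}{\Lambda(j)}\bigr]=\frac1{ij}$.
\end{proof}

Finally, let $\phi(\theta)=-\log\EE[e^{-\theta X}]$. This is an increasing concave bijection of $[0,\infty)$, and $1-e^{-\phi(\theta)}=\theta\int_0^\infty e^{-\theta x}d\mu(x)$. By Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT},
\begin{equation}\label{eq:karamata}
\mu\text{ is regularly varying with index }1-\rho\iff\phi\text{ is regularly varying at }0\text{ with index }\rho .
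\end{equation}

\subsection{Proof of Theorem~\ref{thm:limit}}

\subsubsection{Lemmas}

We first treat the case in which no single step matters. We allow subsequences, because this will be needed for Theorem~\ref{thm:main}(c).

\begin{lemma}\label{lem:yule}
Let $b$ be given by \eqref{eq:b}. If $\EE[X]<\infty$, then $\rt(t)\to b$ almost surely. If $t_n\to\infty$ and $\theta_n>0$ satisfy
\begin{equation}\label{eq:linear}
t_n\,\phi(z\theta_n)\to z\qquad\text{for all }z>0,
\end{equation}
then $\rt(t_n)\to b$ in probability.
\end{lemma}

\begin{proof}
Under \eqref{eq:linear}, $\EE[\exp(-z\theta_n\Lambda(\lfloor st_n\rfloor))]\to e^{-sz}$, so $\theta_n\Lambda(\lfloor st_n\rfloor)\to s$ in probability for every $s$. Every subsequence therefore has a further subsequence along which, almost surely, this convergence holds for all rational $s$, and hence uniformly on $[0,1]$ by monotonicity. If $\EE[X]<\infty$, the same uniform convergence holds almost surely with $t_n=n$ and $\theta_n=1/(n\EE[X])$. In both cases $S_t/\Lambda(t)\to\kappa$ almost surely. So it suffices to consider a realisation and a sequence of times $t$ along which these limits hold.

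Fix $u\in(0,1)$. Uniformly in $ut<j\le t$ we have $X_j/\Lambda(j-1)\to0$, and so $\lambda_j\sim\kappa^{-1}\log(\Lambda(j)/\Lambda(j-1))$. Thus $\max_{ut<j\le t}\lambda_j\to0$ and $A_{\lceil ut\rceil,t}\to\kappa^{-1}\log(1/u)$. The function $h(x)=\log(e^x-1)$ satisfies $h(\psi_z(x))=h(x)+z+O(z^2)$ uniformly in $x\ge\theta>0$. With $y=u^{1/\kappa}$, it follows that $h(\Psi_{\lceil ut\rceil,t}(\theta))\to h(\theta)-\log y$, that is,
$$
\exp\bigl(-\Psi_{\lceil ut\rceil,t}(\theta)\bigr)\to\frac{ye^{-\theta}}{1-(1-y)e^{-\theta}} .
$$
Raise this to the power $w_j$, expand by the binomial series and use \eqref{eq:rt}. We obtain
$$
\rt_k(t)\to\sum_{j=m}^kp_j\,\frac{\Gamma(w_k)}{\Gamma(w_j)(k-j)!}\int_0^1y^{w_j}(1-y)^{k-j}\,\kappa y^{\kappa-1}dy=b_k.\qedhere
$$
\end{proof}

Next we construct the kernels $T^\sigma_{u,v}$. Note that $\prod_{u<s\le v}(1+2\zeta_s)\le\sigma_v/\sigma_u<\infty$. Let $T^\eps_{u,v}$ be the finite product of the $T_{\zeta_s}$ over the jumps of $\sigma$ in $(u,v]$ that are larger than $\eps$. Let $\Psi^\eps_{u,v}$ be the corresponding composition of the maps $\psi_{\zeta_s}$.

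\begin{lemma}\label{lem:flow}
As $\eps\downarrow0$, the function $\Psi^\eps_{u,v}$ increases to a function $\Psi^\sigma_{u,v}$ with $\Psi^\sigma_{u,v}(\theta)/\theta\to M_{u,v}$ as $\theta\to0$. The kernel $T^\eps_{u,v}$ converges entrywise to a Markov kernel $T^\sigma_{u,v}$, whose $j$th row has transform $\exp(-w_j\Psi^\sigma_{u,v})$. Moreover $T^\sigma_{u,v}T^\sigma_{v,v'}=T^\sigma_{u,v'}$.
\end{lemma}

\begin{proof}
Each $\psi_z$ is increasing and satisfies $\theta\le\psi_z(\theta)\le(1+z)\theta$. Hence $\Psi^\eps_{u,v}(\theta)$ increases as $\eps\downarrow0$ and is at most $M_{u,v}\theta$. Its derivative at $0$ increases to $M_{u,v}$, which gives the first assertion. The $j$th row of $T^\eps_{u,v}$ has transform $\exp(-w_j\Psi^\eps_{u,v})$. By the continuity theorem it converges to a probability vector, and hence it converges in total variation. The product rule holds for every $\eps$ and so passes to the limit.
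\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:limit}}

By Lemma~\ref{lem:approx} we may replace $r(t)$ by $\rt(t)$.

\medskip\noindent\underline{Case $\rho=1$:} By \eqref{eq:karamata}, condition \eqref{eq:linear} holds with $t_n=n$ and $\theta_n=\phi^{-1}(1/n)$. Apply Lemma~\ref{lem:yule}.

\medskip\noindent\underline{Case $0<\rho<1$:} Choose $c_t$ with $t\bF(c_t)\to1$; then $t/c_t\to0$. By the stable functional limit theorem \cite[Section 4.5]{Wh}, $(\Lambda(\lfloor st\rfloor)/c_t)_{0\le s\le1}$ converges in distribution to $\sigma$ in the Skorokhod $J_1$ topology. Since $\rt(t)$ is a function of this path, we may use Skorokhod's representation theorem and assume that the convergence is almost sure.

Fix a continuity point $u\in(0,1)$ of $\sigma$ and an $\eps>0$ that is not a jump size. For large $t$, the steps $j\in(\lceil ut\rceil,t]$ with $X_j>\eps c_t$ correspond, in order, to the jumps of $\sigma$ in $(u,1]$ that are larger than $\eps$. Their values $\lambda_j$ converge to the corresponding $\zeta_s$. Let $\eta_\eps$ be the sum of the other jumps of $\sigma$ in $(u,1]$. As $\sigma$ is the sum of its jumps, the remaining $\lambda_j$ in this range add up to at most $\eta_\eps/(2\sigma_u)+o(1)$. Also $A_{\lceil ut\rceil,t}\le\sigma_1/(2\sigma_u)+o(1)$.

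The map $\psi_z$ is $e^z$-Lipschitz, $|\psi_z-\psi_{z'}|\le|z-z'|$, and $\psi_0$ is the identity. Changing the factors of the composition one at a time, we find
$$
\limsup_{t\to\infty}\bigl|\Psi_{\lceil ut\rceil,t}(\theta)-\Psi^\eps_{u,1}(\theta)\bigr|\le\frac{\eta_\eps}{2\sigma_u}\,e^{\sigma_1/(2\sigma_u)}.
$$
Letting $\eps\to0$ gives $\Psi_{\lceil ut\rceil,t}(\theta)\to\Psi^\sigma_{u,1}(\theta)$. By \eqref{eq:rt} and dominated convergence, $\rt(t)\to\int_0^1pT^\sigma_{u,1}du$.

\medskip\noindent\underline{Case $\rho=0$:} Let $J$ be chosen uniformly among the indices $j\le t$ that maximise $X_j$. Then $J$ is uniform on $\{1,\dots,t\}$. Since $\bF$ is slowly varying, Darling's theorem (\cite{Da}; see \cite[Section 8.15]{BGT}) states that $X_J/\Lambda(t)\to1$ in probability. By \eqref{eq:S}, $\lambda_J\to\infty$ and $A_{J,t}\to0$ in probability. Apply Lemma~\ref{lem:kernel}(ii) to the terms $i<J$ in \eqref{eq:rt}, and Lemma~\ref{lem:kernel}(i) to the others. This gives $\rt_k(t)-(1-J/t)p_k\to0$ in probability for every $k$. \qed

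\subsection{Proof of Theorem~\ref{thm:main}}

Throughout this section $k$ is fixed and $p_k>0$. For $0<x\le1/2$ let
$$
I(x)=\{j\le t:t-j<xt\}
$$
be the set of the last $\lceil xt\rceil$ steps.

\subsubsection{Lemmas}

\begin{lemma}\label{lem:positive}
If $\rt_k(t)$ converges in probability, then its limit is a strictly positive constant.
\end{lemma}

\begin{proof}
Permuting $X_1,\dots,X_s$ leaves $T_{i,t}$ unchanged for $i\ge s$, so it changes $\rt_k(t)$ by at most $s/t$. The limit is an almost sure limit along a subsequence, and is therefore constant by the Hewitt--Savage zero--one law. By Lemma~\ref{lem:Y} and Markov's inequality, we can fix $\eta>0$ such that, for large $t$, the event $\sum_{j\in I(\eta)}Y_j<1$ has probability at least $1/2$. On this event $\rt_k(t)\ge\eta p_ke^{-w_k}$ by Lemma~\ref{lem:kernel}(i).
\end{proof}

The next fact is due to Kesten \cite{Ke}. We include a short proof.

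\begin{lemma}\label{lem:kesten}
If $\EE[X]=\infty$, then $\limsup_tX_{t+1}/\Lambda(t)=\infty$ almost surely.
\end{lemma}

\begin{proof}
Fix $K>0$, put $x_t=K\Lambda(t)$, and consider the event that $X_{t+1}\le x_t$ for all large $t$. On this event $\sum_t\bF(x_t)<\infty$ almost surely, by the conditional Borel--Cantelli lemma. The nonnegative variable $\xi_t=\bF(x_t)(X_{t+1}\wedge x_t)/\mu(x_t)$ has conditional mean $\bF(x_t)$ given $X_1,\dots,X_t$. So $\sum_t\xi_t<\infty$ almost surely on the same event. By concavity of $\log\mu$, we also have there $\log\mu(x_{t+1})-\log\mu(x_t)\le K\xi_t$ for large $t$. Thus $\mu(x_t)$ stays bounded, although $x_t\to\infty$ and $\mu$ is unbounded. The event therefore has probability zero.
\end{proof}

The remaining lemmas serve part (c). The first shows that $\rt_k(t)$ falls below $p_k\eta$ essentially when one of the last $\eta t$ steps has $w\lambda_j>\log(1/\eta)$.

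\begin{lemma}\label{lem:small}
Fix $\eps\in(0,1/4)$. For all sufficiently small $\eta>0$, with $L=\log(1/\eta)$, and all $t\ge t_0(\eps,\eta)$,
\begin{align}
\PP\bigl[\rt_k(t)\le p_k\eta\bigr]&\le\sum_{j\in I((1+\eps)\eta)}\PP\bigl[w\lambda_j>(1-2\eps)L\bigr]+C\eta^{1+\eps/2},\label{eq:upper}\\
\PP\bigl[\rt_k(t)\le(1-\eps/2)p_k\eta\bigr]&\ge\sum_{j\in I((1-\eps)\eta)}\PP\bigl[w\lambda_j>(1+\eps)L\bigr]-C\eta^{1+\eps/2}.\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
Put $I_0=I(2\eta)$, $I_1=I(\eta^\eps)$ and $c=\eta^{\eps/4}<1$. Define
$$
Z_j=\sum_{i\in I_1\setminus\{j\}}Y_i,\qquad \Sigma=\sum_{j\in I_0}Y_jZ_j .
$$
By Lemma~\ref{lem:Y}, $\EE[\Sigma]\le C\eta^{1+\eps}$. Note that $Z_j\le c$ implies $\sum_{i\in I_1\setminus\{j\}}\lambda_i\le c$.

We first prove \eqref{eq:upper}. We have $\PP[\Sigma>c^2]\le C\eta^{1+\eps/2}$, so suppose that $\Sigma\le c^2$ and $\rt_k(t)\le p_k\eta$. If $\sum_{j\in I_0}Y_j\le c$, then Lemma~\ref{lem:kernel}(i), applied to the terms $i\in I_0$ in \eqref{eq:rt}, gives $\rt_k(t)\ge2\eta p_ke^{-w_kc}>p_k\eta$. Hence $\sum_{j\in I_0}Y_j>c$. Let $J$ maximise $\lambda_j$ over $I_0$. Then $\Sigma\ge Z_J\sum_{j\in I_0}Y_j$, and so $Z_J\le c$.

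The terms $i\ge J$ in \eqref{eq:rt} now give $\rt_k(t)\ge p_ke^{-w_kc}(t-J+1)/t$. Therefore $J\in I((1+\eps)\eta)$ if $\eta$ is small. There are at least $\eta^\eps t/3$ terms with $i\in I_1\setminus I_0$, and each is at least $C^{-1}e^{-w\lambda_J}$ by Lemma~\ref{lem:kernel}(iii). Hence $e^{-w\lambda_J}\le C\eta^{1-\eps}$, so $w\lambda_J>(1-2\eps)L$ if $\eta$ is small. A union bound over $J$ proves \eqref{eq:upper}.

For \eqref{eq:lower}, let $j\in I((1-\eps)\eta)$ and $\mathcal E_j=\{w\lambda_j>(1+\eps)L,\ Z_j\le c\}$. For small $\eta$ the first condition forces $Y_j=1$. So the events $\mathcal E_j$ are disjoint, and
$$
\PP[\mathcal E_j]\ge\PP[w\lambda_j>(1+\eps)L]-\EE[Y_jZ_j]/c .
$$
The error terms sum to at most $\EE[\Sigma]/c\le C\eta^{1+\eps/2}$. On $\mathcal E_j$, apply Lemma~\ref{lem:kernel}(i) to the terms $i\ge j$ and Lemma~\ref{lem:kernel}(ii) to the terms $i<j$. This gives
$$
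\rt_k(t)\le\bigl((1-\eps)\eta+1/t\bigr)(p_k+w_kc)+C(1+L)^k\eta^{1+\eps},
$$
which is at most $(1-\eps/2)p_k\eta$ for small $\eta$ and large $t$.
\end{proof}

For $z>0$ and $K\ge1$ define
$$
q_t(z)=t\,\PP[X_{t+1}>z\Lambda(t)],\qquad
a_t(K)=t\,\EE\Bigl[\frac{X_{t+1}}{K\Lambda(t)+X_{t+1}}\Bigr]=\int_0^\infty q_t(z)\frac{K\,dz}{(K+z)^2}.
$$
Write $q^*,a^*$ for the upper limits and $q_*,a_*$ for the lower limits as $t\to\infty$. By symmetry $a_t(1)=t/(t+1)$. As $q_t$ is nonincreasing, this implies
\begin{equation}\label{eq:qbound}
q_t(z)\le2\quad\text{for }z\ge1,\qquad\int_0^xq_t(z)\,dz\le(1+x)^2 .
\end{equation}

\begin{lemma}\label{lem:a}
Suppose that $\EE[X]=\infty$ and that $\rt_k(t)$ converges in distribution. Then for every $\eps>0$ there is a constant $C_\eps$ such that
\begin{equation}\label{eq:a}
a^*(K)\le(1+\eps)\,a_*(K)+C_\eps/K\qquad\text{for all }K\ge1 .
\end{equation}
\end{lemma}

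\begin{proof}
Take $\eps,\eta,L$ as in Lemma~\ref{lem:small}. By the portmanteau theorem, the upper limit of the left side of \eqref{eq:lower} is at most the lower limit of the left side of \eqref{eq:upper}. The probability $\PP[\lambda_j>z]$ is nonincreasing in $j$. We bound the sum in \eqref{eq:lower} from below using its last term, and the sum in \eqref{eq:upper} from above using its first term. The index of that first term takes every large integer value as $t$ varies. Dividing by $\eta$, we get
$$
(1-\eps)\limsup_{t\to\infty}t\,\PP[w\lambda_t>(1+\eps)L]\le\frac{1+\eps}{1-2\eta}\liminf_{t\to\infty}t\,\PP[w\lambda_t>(1-2\eps)L]+Ce^{-\eps L/2}.
$$
Since $\EE[X]=\infty$, Hoeffding's inequality for the variables $X_j\wedge B$, with $B$ large, shows that $\PP[|S_t-2\Lambda(t)|>\eps\Lambda(t)]$ decays exponentially in $t$. Therefore
$$
(1-\eps)\,q^*\bigl((2+\eps)(1+\eps)L/w\bigr)\le\frac{1+\eps}{1-2\eta}\,q_*\bigl((2-\eps)(1-2\eps)L/w\bigr)+Ce^{-\eps L/2}
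$$
for all large $L$. Recall that $q^*$ is nonincreasing. After renaming $\eps$, we conclude that for every $\eps>0$ there is a $z_0\ge1$ with
$$
q^*((1+\eps)z)\le(1+\eps)\,q_*(z)+z^{-2}\qquad\text{for all }z\ge z_0 .
$$
Split the integral defining $a_t(K)$ at $(1+\eps)z_0$. By \eqref{eq:qbound} the first part is at most $C_\eps/K$, and the reverse Fatou lemma applies to the second. After a change of variables,
\begin{align*}
a^*(K)&\le\frac{C_\eps}K+(1+\eps)\int_{z_0}^\infty q^*((1+\eps)z)\frac{K\,dz}{(K+z)^2}\\
&\le\frac{C_\eps+1+\eps}K+(1+\eps)^2\int_{0}^\infty q_*(z)\frac{K\,dz}{(K+z)^2}.
\end{align*}
The last integral is at most $a_*(K)$ by Fatou's lemma. As $\eps$ is arbitrary, \eqref{eq:a} follows.
\end{proof}

\begin{lemma}\label{lem:tauber}
Suppose that \eqref{eq:a} holds for every $\eps>0$. Then $\phi$ is regularly varying at $0$, or there are sequences $t_n\to\infty$ and $\theta_n$ satisfying \eqref{eq:linear}.
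\end{lemma}

\begin{proof}
Let $\ee$ be an independent standard exponential variable. The variable $\phi(\ee/\Lambda(t))$ is exponential with rate $t$, because $\PP[\ee/\Lambda(t)>\theta]=e^{-t\phi(\theta)}$. Using $x/(1+x)=\EE[1-e^{-\ee x}]$ and then integrating out $X_{t+1}$, we obtain
\begin{equation}\label{eq:laplace}
a_t(K)=t^2\int_0^\infty e^{-ty}g_K(y)\,dy,\qquad g_K(y)=1-\exp\bigl(-\phi(\phi^{-1}(y)/K)\bigr).
\end{equation}
The function $g_K$ is increasing, and $g_K(\phi(\theta))\sim\phi(\theta/K)$ as $\theta\to0$. We use \eqref{eq:laplace} to define $a_t(K)$ for real $t>0$. This does not change $a^*$ or $a_*$, since $a_t(K)/t^2$ is monotone in $t$. By the original definition of $a_t(K)$, the function $Ka^*(K)$ is nondecreasing in $K$, and it equals $1$ at $K=1$. There are two cases.

\medskip\noindent\underline{Case $Ka^*(K)\to\infty$:} By \eqref{eq:a}, $a_*(K)/a^*(K)\to1$. We claim that
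\begin{equation}\label{eq:claim}
\lim_{K\to\infty}\ \limsup_{y\to0}\ \Bigl|\frac{g_K(y)}{a^*(K)\,y}-1\Bigr|=0 .
\end{equation}
If not, there are $\eta>0$ and $K_n\to\infty$ such that, for each $n$, the absolute value exceeds $\eta$ at $K=K_n$ for arbitrarily small $y$. Choose such a value $y_n$, so small that
$$
a_*(K_n)-a^*(K_n)/n\le a_t(K_n)\le(1+1/n)\,a^*(K_n)\qquad\text{for all }t\ge1/(ny_n).
$$
The functions $f_n(x)=g_{K_n}(y_nx)/(a^*(K_n)y_n)$ are increasing and vanish at $0$. For every $s>0$,
$$
\int_0^\infty e^{-sx}f_n(x)\,dx=\frac{a_{s/y_n}(K_n)}{s^2a^*(K_n)}\to\frac1{s^2}.
$$
The extended continuity theorem \cite[Section XIII.1]{Fe2} gives $f_n(x)\to x$. At $x=1$ this is a contradiction, so \eqref{eq:claim} holds.

By \eqref{eq:claim}, the upper and lower limits of $\phi(\theta/K)/\phi(\theta)$ as $\theta\to0$ are both $(1+o(1))a^*(K)$ as $K\to\infty$. Fix $s>1$. The upper and lower limits of $\phi(\theta/s)/\phi(\theta)$ lie in $[1/s,1]$, and for every $K$ they coincide with those of $\phi(\theta/(sK))/\phi(\theta/K)$. Hence both are $(1+o(1))a^*(sK)/a^*(K)$ as $K\to\infty$, and so they are equal. Thus $\phi(\theta/s)/\phi(\theta)$ has a positive limit for every $s>1$, and $\phi$ is regularly varying at $0$ \cite[Theorem 1.4.1]{BGT}.

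\medskip\noindent\underline{Case $Ka^*(K)\le B$ for all $K$:} By \eqref{eq:laplace}, $a_t(K)\ge e^{-1}tg_K(1/t)$. So the nonincreasing function $f(\theta)=\phi(\theta)/\theta$ satisfies $\limsup_{\theta\to0}f(\theta/K)/f(\theta)\le eB$ for every $K$. For each $n$ choose $\theta\le1/n$ with $f(\theta n^{-2n})\le3Bf(\theta)$. One of the $n$ ratios $f(\theta n^{-2i-2})/f(\theta n^{-2i})$, $0\le i<n$, is at most $(3B)^{1/n}$. For this $i$ put $\theta_n=\theta n^{-2i-1}$. Then $f(\theta_n/n)/f(n\theta_n)\to1$, so $\phi(z\theta_n)/\phi(\theta_n)\to z$ for every $z>0$. Hence \eqref{eq:linear} holds with $t_n=\lceil1/\phi(\theta_n)\rceil$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Theorem~\ref{thm:limit} gives the sufficiency of the three conditions and the convergence of the whole vector. We prove necessity, replacing $r_k(t)$ by $\rt_k(t)$ as Lemma~\ref{lem:approx} allows.

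\medskip\noindent\underline{Part (a):} Let $\EE[X]=\infty$. By Lemma~\ref{lem:kesten} and \eqref{eq:S}, $\limsup_t\lambda_t=\infty$ almost surely. Lemma~\ref{lem:kernel}(ii) gives $\rt_k(t)\le1/t+C(1+\lambda_t)^ke^{-w\lambda_t}$, so $\liminf_t\rt_k(t)=0$ almost surely. By Lemma~\ref{lem:positive}, $\rt_k(t)$ does not converge almost surely.

\medskip\noindent\underline{Part (b):} Suppose that $\mu$ is not slowly varying. Since
$$
\log\frac{\mu(sx)}{\mu(x)}=\int_x^{sx}\frac{y\bF(y)}{\mu(y)}\,\frac{dy}y ,
$$
there are $c>0$ and $x_n\to\infty$ with $x_n\bF(x_n)\ge c\mu(x_n)$. Fix $\eps\in(0,1)$ and put $t_n=\lceil1/\bF(x_n)\rceil$ and $s_n=\lfloor(1-\eps)t_n\rfloor$. Applying Markov's inequality to $\sum_{j\le s_n}(X_j\wedge x_n)$ gives
$$
\PP[\Lambda(s_n)\le Bx_n]\ge(1-\bF(x_n))^{t_n}-\frac{t_n\mu(x_n)}{Bx_n}\ge\frac1e-\frac1{cB}-o(1).
$$
Fix $B$ so that this exceeds $1/4$ for large $n$. The number of $j\in(s_n,t_n]$ with $X_j>x_n$ is independent of $\Lambda(s_n)$ and converges in distribution to $\Poi(\eps)$. Hence, for each fixed $N$, the probability that $\Lambda(t_n)/\Lambda(s_n)\ge N/B$ stays bounded away from $0$.

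On this event, $A_{s_n,t_n}\ge C^{-1}\log(N/(CB))$ by \eqref{eq:S}. If $N$ is large enough, Lemma~\ref{lem:kernel}(ii) then bounds each term with $i\le s_n$ in \eqref{eq:rt} by $\eps$, and so $\rt_k(t_n)\le2\eps+1/t_n$. Any constant limit in probability is therefore at most $2\eps$, for every $\eps$. By Lemma~\ref{lem:positive}, $\rt_k(t)$ does not converge in probability.

\medskip\noindent\underline{Part (c):} Suppose that $\rt_k(t)$ converges in distribution. If $\EE[X]<\infty$, then $\mu$ is slowly varying. Otherwise Lemmas~\ref{lem:a} and \ref{lem:tauber} apply. If $\phi$ is regularly varying at $0$, then $\mu$ is regularly varying by \eqref{eq:karamata}. If \eqref{eq:linear} holds along some sequence, then the limit law is a point mass by Lemma~\ref{lem:yule}. In that case $\rt_k(t)$ converges in probability, and $\mu$ is slowly varying by part (b). \qed

\subsection{Proof of Theorem~\ref{thm:power}}

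\subsubsection{Lemmas}

Let $\alpha\in(1,2)$ and $\rho=\alpha-1$. Define a positive vector $\nu\ge p$ by $\nu_k=p_k$ if $p_k>0$, and $\nu_k=1$ for the finitely many other $k\ge m$. Inequalities between vectors are coordinatewise. Since $\alpha<2$, Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{eq:potter}
\nu_j\le C(w_k/w_j)^2\,\nu_k\quad(m\le j\le k),\qquad w_k^{-2}\le C\nu_k .
\end{equation}

\begin{lemma}\label{lem:renewal}
Fix a realisation of $\sigma$, and let $T=T^\sigma_{u,v}$ and $M=M_{u,v}$. Then $\nu T\le CM^4\nu$, where $C$ does not depend on $\sigma$, $u$ or $v$. As $k\to\infty$, both $(\nu T)_k/\nu_k$ and $(pT)_k/p_k$ tend to $M^\rho$.
\end{lemma}

\begin{proof}
The function $\exp(-\Psi^\eps_{u,v})$ is the Laplace transform of the size of the last generation of a branching process started from one individual, with successive offspring laws $1+\Poi(\zeta_s)$. By Lemma~\ref{lem:flow}, $\exp(-\Psi^\sigma_{u,v})$ is the Laplace transform of a positive integer valued variable $\xi$ with mean $M$. Moreover $\PP[\xi=1]\ge\exp(-\sum_{u<s\le v}\zeta_s)>0$.

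Let $(D_j)_{j\ge m}$ be the random walk with $D_m$ distributed as $T(m,\cdot)$ and with independent steps distributed as $\xi$. Comparing transforms shows that $D_j$ has law $T(j,\cdot)$. The walk is strictly increasing and its step law is aperiodic. By the renewal theorem \cite[Chapter XIII]{Fe1},
\begin{equation}\label{eq:renewal}
\sum_jT(j,k)=\PP[D_j=k\text{ for some }j]\le1,\qquad\lim_{k\to\infty}\sum_jT(j,k)=\frac1M .
\end{equation}

We also need an exponential moment. Under $T_z(j,\cdot)$, the mean of $e^{xw_k}$ is $\exp(w_j(x+z(e^x-1)))$, and $x+z(e^x-1)\le(1+z)^2x$ for $0\le x\le1$. Iterate this from $x=M^{-2}$ through the factors of $T^\eps_{u,v}$, and let $\eps\to0$. Fatou's lemma gives $\EE[\exp((D_j+\delta)/M^2)]\le e^{w_j}$. Let $j_0$ be the largest $j\ge m$ with $w_j\le w_k/(2M^2)$; if there is none, sums over $j\le j_0$ are empty and all $j$ count as larger than $j_0$. Since $\nu_j\le1$,
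\begin{equation}\label{eq:lowj}
\sum_{j\le j_0}\nu_jT(j,k)\le\PP[D_{j_0}\ge k]\le e^{-w_k/(2M^2)}\le CM^4w_k^{-2}.
\end{equation}
For $j_0<j\le k$ we have $\nu_j\le CM^4\nu_k$ by \eqref{eq:potter}. Together with \eqref{eq:potter}--\eqref{eq:lowj}, this proves $\nu T\le CM^4\nu$.

Now let $k\to\infty$. The sum in \eqref{eq:lowj} is $o(\nu_k)$. Fix $\eps\in(0,1)$. By the law of large numbers, the sum of $T(j,k)$ over all $j$ with $|jM/k-1|>\eps$ is at most
$$
\PP[D_{\lfloor(1-\eps)k/M\rfloor}\ge k]+\PP[D_{\lceil(1+\eps)k/M\rceil}\le k]=o(1).
$$
Those of these indices with $j>j_0$ therefore also contribute $o(\nu_k)$ to $(\nu T)_k$. For $|jM/k-1|\le\eps$, regular variation gives $\nu_j/\nu_k=(k/j)^\alpha+o(1)$ uniformly. Using \eqref{eq:renewal} and letting $\eps\to0$, we get $(\nu T)_k/\nu_k\to M^{\alpha-1}$. The same holds for $p$, since $p$ and $\nu$ differ in finitely many coordinates, and these are covered by \eqref{eq:lowj}.
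\end{proof}

The factor $M^4$ is too large to be integrated over the birth time $u$. We improve it by splitting time into dyadic blocks.

\begin{lemma}\label{lem:dominate}
Almost surely there is an integrable function $G$ on $(0,1]$ such that $pT^\sigma_{u,1}\le G(u)\,\nu$ for all $u\in(0,1]$.
\end{lemma}

\begin{proof}
For $n\ge1$ let $T_{(n)}=T^\sigma_{2^{-n},2^{1-n}}$ and $M_{(n)}=M_{2^{-n},2^{1-n}}$. The processes $(2^{1/\rho}\sigma_{s/2})_{s\ge0}$ and $\sigma$ have the same law, so these pairs form a stationary sequence. The variable $\log\sigma_1$ is integrable, and $M_{(1)}<\prod_{1/2<s\le1}(1+2\zeta_s)\le\sigma_1/\sigma_{1/2}$ almost surely. Therefore
$$
\rho\,\EE[\log M_{(1)}]<\rho\,\EE[\log\sigma_1-\log\sigma_{1/2}]=\log2 .
$$
For an integer $K>m$ put $H_n=\sup_{k\ge K}(\nu T_{(n)})_k/\nu_k$. By Lemma~\ref{lem:renewal}, $1\le H_n\le CM_{(n)}^4$, and $H_n\downarrow M_{(n)}^\rho$ as $K\to\infty$. By dominated convergence we can fix $K$ with $\EE[\log H_1]<\log2$.

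By Birkhoff's theorem, $n^{-1}\sum_{i\le n}\log H_i$ converges almost surely. The limit is determined by $\sigma$ on an arbitrarily short initial interval, so it equals $\EE[\log H_1]$ by Blumenthal's zero--one law. Also $n^{-1}\log M_{(n)}\to0$ almost surely, because $\log M_{(1)}$ is integrable. Hence
\begin{equation}\label{eq:summable}
\sum_{n\ge0}2^{-n}M_{(n+1)}^4H_1\cdots H_n<\infty\qquad\text{almost surely}.
\end{equation}

Let $B_0=\max_{k<K}1/\nu_k$. If $a$ is a probability vector with $a\le B\nu$ and $B\ge B_0$, then $aT_{(n)}\le BH_n\nu$. For the coordinates $k\ge K$ this follows from the definition of $H_n$, and for $k<K$ it holds because $(aT_{(n)})_k\le1\le B_0\nu_k$. For $u\in(2^{-n-1},2^{-n}]$ we have $T^\sigma_{u,1}=T^\sigma_{u,2^{-n}}T_{(n)}\cdots T_{(1)}$, and $pT^\sigma_{u,2^{-n}}\le CM_{(n+1)}^4\nu$ by Lemma~\ref{lem:renewal}. On this interval we may therefore take $G(u)=(B_0+C)M_{(n+1)}^4H_1\cdots H_n$. This function is integrable by \eqref{eq:summable}.
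\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:power}}

By Karamata's theorem \cite[Section 1.5.6]{BGT}, $\bF$ is regularly varying with index $1-\alpha$ and $\mu$ is regularly varying with index $2-\alpha$. So Theorem~\ref{thm:limit} applies with $\rho=\alpha-1$.

For $\alpha=1$ we have $b=Up$, and there is nothing more to prove. For $\alpha=2$, formula \eqref{eq:b}, Stirling's formula and Karamata's theorem give
$$
b_k\sim\kappa k^{-1-\kappa}\sum_{j\le k}j^{\kappa-2}\ell(j)\sim\frac{\kappa}{\kappa-1}\,p_k .
$$
For $1<\alpha<2$, Lemma~\ref{lem:renewal} shows that $(pT^\sigma_{u,1})_k/p_k\to M_{u,1}^{\alpha-1}$ for every $u$. For all $k$ with $p_k>0$, Lemma~\ref{lem:dominate} bounds this ratio by the integrable function $G(u)$. By dominated convergence, almost surely
$$
\frac{b_k}{p_k}=\int_0^1\frac{(pT^\sigma_{u,1})_k}{p_k}\,du\to\int_0^1M_{u,1}^{\alpha-1}\,du\in[1,\infty).
$$
\qed

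\end{document}
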